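\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\xx}{{\mathcal X}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\RC}{{\mathbf{RC}}}
\newcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\ep}{\hfill$\Box$\medskip}

\title{A short proof of the branching process approximation to an
infinite dimensional epidemic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
While few hosts are infected, an epidemic resembles a branching process.
For a Markovian model of parasitic infection among $N$ hosts, Barbour
proved that the two processes can be made to agree, with high probability,
throughout the first $o(N^{2/3})$ infections. We give a short proof of his
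theorem, with a smaller constant. It consists of a pointwise comparison
with the process whose infection rates lie halfway between those of the two
models, followed by the Cauchy--Schwarz inequality. The accompanying local
approximation is obtained in a similar way.
\end{abstract}

\section{Introduction}\label{intro}

At the start of an outbreak in a large population, almost every contact
made by an infected host is with a susceptible one. Infected hosts
therefore reproduce nearly independently, and whether the infection
becomes established can be studied by means of a branching process. The
idea goes back to Whittle~(1955) and Kendall~(1956), among others.
Ball~(1983) and Ball and Donnelly~(1995) gave it a pathwise form: in a
population of size~$N$, their coupling keeps the two processes together,
with high probability, for $o(\sqrt N)$ infections.

Barbour and Utev~(2004) extended the range to $o(N^{2/3})$ for the
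Reed--Frost epidemic, by comparing the likelihoods of whole paths.
Barbour~(2010) did the same in continuous time, for the host--parasite
model of Barbour and Kafetzaki~(1993). His proof treats the likelihood
ratio as a martingale. Two truncations are introduced to control its
increments, the variance of the truncated process is estimated, and the
chance that either truncation takes effect is bounded. A martingale
concentration inequality then yields a local approximation. The method
reappears in Socoll and Barbour~(2009), and Barbour, Hamza, Kaspi and
Klebaner~(2015) prove total variation approximations of the same kind for
other Markov population processes.

There is also a general theory, due to Kabanov, Liptser and
Shiryaev~(1986), which bounds the total variation distance between the
laws of two processes in terms of their Hellinger process. Here, that
process is a weighted time integral of the infection rate. It is random
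and unbounded, and has to be estimated once the general theory has been
applied. A similar integral arises if one uses relative entropy and
Pinsker's inequality instead.

In this paper, we show that no such integral need be estimated. We start
from the same likelihood formula as Barbour, but apply it also to a third
process, whose rates are the arithmetic means of the rates in the two
models. When the product of the two original path densities is divided by
the square of the third, all the holding times cancel. One factor remains
for each infection, and it is close to~$1$ on \emph{every} path. The
theorem then follows from the Cauchy--Schwarz inequality, without
martingales, truncation or moment calculations.

The ingredients are classical. The last step is the usual proof of
Le~Cam's inequality between total variation and Hellinger affinity
(Tsybakov 2009, Lemma~2.3), and we write it out. The cancellation is the
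one that shows exponential distributions with rates $\alpha$ and~$\beta$
to have affinity $2\sqrt{\alpha\beta}/(\alpha+\beta)$. Intermediate
processes are also familiar in the calculation of Hellinger integrals. For
Poisson processes, one takes the geometric mean of the intensities, which
removes the contribution of the jumps and leaves a time integral; see
Leskel\"a~(2024) for the resulting formulae. Our observation is that the
arithmetic mean does the opposite, and so is the appropriate choice when
the number of infections is fixed.

\section{The BK-model}\label{model}

Each of $N$ hosts carries a finite number of parasites. We record the
number $\xi_j$ of hosts with exactly $j$ parasites, for $j\ge1$, so that
the state belongs to the countable set
\[
  \xx^* := \Bigl\{(\xi_j\in\ZZ_+,\ j\ge1)\colon\
            S(\xi):=\sum_{j\ge1}\xi_j<\infty\Bigr\};
\]
the other $N-S(\xi)$ hosts are uninfected. Write $e(j)$ for the $j$-th
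coordinate vector, and put $e(0):=0$. The epidemic $X^{N*}$ is the Markov
jump process with transitions
\begin{align}
 \xi &\to \xi+e(j-1)-e(j) &&\text{at rate}\quad j\mu\xi_j,
      \label{death}\\
 \xi &\to \xi+e(j) &&\text{at rate}\quad
      \Bigl(1-\frac{S(\xi)}N\Bigr)\lambda\sum_{l\ge1}\xi_l\,p_{lj},
      \label{infection}
\end{align}
for $j\ge1$, where $\lambda,\mu>0$. Transition~\eqref{death} is the death
of a parasite, and~\eqref{infection} is an infection. The quantity
$p_{lj}$ is the probability that an uninfected host acquires $j$ parasites
on contact with a host carrying~$l$. In the BK-model,
$(p_{lj},\,j\ge0)$ is the $l$-fold convolution of a distribution with
finite variance; we need only that it is a probability distribution for
each~$l$.

Deleting the factor $1-S(\xi)/N$ from~\eqref{infection} gives the
approximating branching process~$X$. As in Barbour~(2010), a process that
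has reached~$0$ is given dummy jumps $0\to0$ at rate~$1$, and these are
counted as infections. Extinction then needs no separate treatment.

The length of a path can be measured either in transitions or in
infections. A bound in terms of infections is the stronger, since a single
infection may be followed by many parasite deaths. We prove such a bound
directly in Theorem~\ref{TV}, which contains Theorems 3.1 and~3.2 of
Barbour~(2010). His local approximation, Theorem~4.2, follows from
Theorem~\ref{local} below. References to his theorems use the numbering of
the arXiv version.

\section{Total variation approximation}\label{total}

Fix an initial state $\xi^{(0)}\in\xx^*$ and an integer $M\ge1$, and
suppose that $S_M:=M+S(\xi^{(0)})\le N$. Let $\hh_M$ be the
$\sigma$-algebra generated by the path up to and including the $M$-th
infection.

For any real $a\le N/S_M$, consider the process that starts
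in~$\xi^{(0)}$, has the rates \eqref{death} and~\eqref{infection} with
$1-S(\xi)/N$ replaced by $1-aS(\xi)/N$, makes the same dummy jumps at~$0$,
and is run until its $M$-th infection. Before that time $S(\xi)<S_M$, so
the new factor is positive. The choices $a=0$ and $a=1$ give $X$
and~$X^{N*}$. Every state has a finite, positive total jump rate, and each
jump that is not an infection removes one of finitely many parasites.
Hence the $M$-th infection occurs after finitely many jumps.

A path thus consists of states $\xi^{(0)},\dots,\xi^{(n)}$ and jump times
$0=t^{(0)}<\dots<t^{(n)}$, where $n$ depends on the path. Let $\nu$ be
counting measure on the possible sequences of states, which are the same
for all~$a$, combined with Lebesgue measure on the jump times. If
$q_a(\xi,\xi')$ denotes the transition rates and
$\rho_a(\xi):=\sum_{\xi'}q_a(\xi,\xi')$, the construction of the process
from its jump chain and exponential holding times shows that the path has
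probability density
\[
  f_a=\prod_{l=0}^{n-1} q_a(\xi^{(l)},\xi^{(l+1)})
      \exp\{-\rho_a(\xi^{(l)})(t^{(l+1)}-t^{(l)})\}
\]
with respect to~$\nu$. Since $\rho_a(\xi)$ is an affine function of~$a$,
we have
\begin{equation}\label{density}
  f_a=f_0\,e^{aW}\prod_{i=1}^M(1-as_i),
\end{equation}
where $s_i\in[0,S_M/N)$ is the value of $S(\xi)/N$ just before the $i$-th
infection, and where
$W:=\sum_{l=0}^{n-1}(\rho_0-\rho_1)(\xi^{(l)})\,(t^{(l+1)}-t^{(l)})$. All
that we use about~$W$ is that it does not depend on~$a$.

\begin{theorem}\label{TV}
Let $\xi^{(0)}\in\xx^*$ and $M\ge1$ satisfy $S_M\le N$. Then, for every
$A\in\hh_M$,
\[
  |\pr[X^{N*}\in A]-\pr[X\in A]|\ \le\ \frac{S_M\sqrt M}{2N-S_M}
     \ \le\ \frac{S_M\sqrt M}N .
\]
\end{theorem}

\proof
Put $\delta:=S_M/(2N-S_M)\le1$. By~\eqref{density}, on every path,
\begin{equation}\label{midpoint}
  \frac{f_0f_1}{f_{1/2}^2}
   =\prod_{i=1}^M\frac{1-s_i}{(1-s_i/2)^2}
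   =\prod_{i=1}^M\Bigl\{1-\Bigl(\frac{s_i}{2-s_i}\Bigr)^2\Bigr\}
   \ \ge\ (1-\delta^2)^M .
\end{equation}
The supremum over $A$ of the difference to be bounded is
$d:=\frac12\int|f_0-f_1|\,d\nu$. The functions $\min(f_0,f_1)$ and
$\max(f_0,f_1)$ have integrals $1-d$ and $1+d$, and their product is
$f_0f_1$. Hence the Cauchy--Schwarz inequality, \eqref{midpoint} and
$\int f_{1/2}\,d\nu=1$ give
\[
  1-d^2\ \ge\ \Bigl(\int\sqrt{f_0f_1}\,d\nu\Bigr)^2
       \ \ge\ (1-\delta^2)^M\ \ge\ 1-M\delta^2 ,
\]
so that $d\le\delta\sqrt M$.
\ep

Theorem~3.2 of Barbour~(2010) gives the bound $8S_M\sqrt M/N$ under the
condition $S_M\sqrt M\le N$, and so is implied by Theorem~\ref{TV}. His
Theorem~3.1 gives the bound $8S_m\sqrt m/N$ on the $\sigma$-algebra
$\ff_m$ generated by the first $m$ transitions. It follows on taking
$M=m$, because the $m$-th transition occurs no later than the $m$-th
infection, and so $\ff_m\subset\hh_m$.

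The coupling is now obtained by the standard maximal construction. With
probability $1-d$, give both processes the same path, drawn from the
density $\min(f_0,f_1)/(1-d)$. Otherwise, draw their paths from
$(f_0-f_1)^+/d$ and $(f_1-f_0)^+/d$. After its $M$-th infection, let each
process continue with its own rates. For fixed~$\xi^{(0)}$, the paths then
agree up to the $M_N$-th infection with probability $1-O(M_N^{3/2}/N)$,
and this tends to~$1$ whenever $M_N=o(N^{2/3})$.

\section{Local approximation}\label{localsec}

For inference based on likelihoods, it is useful to know that the ratio
$L:=f_1/f_0$ is itself near~$1$ outside a very small set. In the
terminology of Barbour and Utev~(2004), $X^{N*}$ and~$X$ are relatively
close, $\RC(\varepsilon,\eta)$, on~$\hh_M$ if $|\log L|\le\varepsilon$ on
a set $R\in\hh_M$ whose complement has probability at most~$\eta$ under
both laws. Write $\psi:=S_M\sqrt M/N$.

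In~\eqref{midpoint}, we compared $L^{1/2}f_0$ with~$f_{1/2}$. Comparing
$L^tf_0$ with~$f_t$ controls the other powers of~$L$.

\begin{lemma}\label{moments}
If $v\ge1$ and $vS_M\le N/2$, then
\[
   \int L^tf_0\,d\nu\ \le\ e^{v^2\psi^2}
   \qquad\text{for all } 1-v\le t\le v .
\]
\end{lemma}

\proof
The function $g(z):=-z-\log(1-z)$ satisfies $0\le g(z)\le z^2$ for
$|z|\le1/2$, and both $s_i$ and $|ts_i|$ are at most~$1/2$. The density
$f_t$ is defined, since $t\le N/S_M$. The terms in~$W$ again cancel,
and~\eqref{density} gives
\[
  \log\frac{L^tf_0}{f_t}
   =\sum_{i=1}^M\{g(ts_i)-tg(s_i)\}
   \ \le\ \{t^2+\max(-t,0)\}\sum_{i=1}^Ms_i^2\ \le\ v^2\psi^2 .
\]
Since $\int f_t\,d\nu=1$, the lemma follows.
\ep

The usual exponential form of Markov's inequality turns this into a tail
bound.

\begin{theorem}\label{local}
Let $\xi^{(0)}\in\xx^*$ and $M\ge1$ satisfy $S_M\le N$. If
$0\le x\le\frac12\sqrt M$ and $4x\psi\le1$, then $X^{N*}$ and~$X$ are
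$\RC(4x\psi,\,2e^{-x^2})$ on~$\hh_M$.
\end{theorem}

\proof
Take $R:=\{|\log L|\le4x\psi\}$. We may assume that $x^2\ge1/2$, since
otherwise $2e^{-x^2}>1$. Then $u:=x/(2\psi)\ge2x^2\ge1$. Also
$2uS_M/N=x/\sqrt M\le1/2$, so Lemma~\ref{moments} applies with $v=2u$, and
$v\psi=x$. For $a\in\{0,1\}$, we have $f_a=L^af_0$ and
$a\pm u\in[1-v,v]$. Therefore
\[
  \int_{R^c}f_a\,d\nu
    \ \le\ e^{-4x\psi u}\int(L^{a+u}+L^{a-u})f_0\,d\nu
    \ \le\ 2e^{-2x^2+x^2}=2e^{-x^2},
\]
as required.
\ep

Theorem~4.2 of Barbour~(2010) assumes that $\psi\le1$, $r\ge1$,
\[
   M\ge\tfrac15C_r^2\log N\qquad\text{and}\qquad
   \varepsilon:=C_r\psi\sqrt{\log(1/\psi)}\le1,
\]
where $C_r:=\sqrt{416r/3}$. Its conclusion is $\RC(\varepsilon,\eta)$, with
\[
   \eta:=2\psi^r+e^{2/135}e^{-1/(60\psi)}+Me^{-N/S_M}.
\]
To recover it, take $x:=\sqrt{r\log(1/\psi)}$. Since $\psi\ge1/N$, we have
$x^2\le r\log N\le15M/416<M/4$; and since $4\sqrt r<C_r$, we have
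$4x\psi\le\varepsilon\le1$. Theorem~\ref{local} thus gives
\[
   \RC\bigl(4\sqrt r\,\psi\sqrt{\log(1/\psi)},\ 2\psi^r\bigr).
\]
This is Barbour's statement with $4\sqrt r$ in place of~$C_r$, and without
the last two terms of~$\eta$.

\end{document}
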